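# Linear and optimal eigenvalue bounds for the magnetic Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound all the eigenvalues of the magnetic Laplacian by a Weyl term plus a term which is linear in the $L^1$-norm of the magnetic field. The estimate holds in every dimension $n\ge2$ and needs only a lower Ricci bound and a non-collapsing condition, which cannot be removed. Without that condition, we prove the quadratic estimate of Colbois and Savo with the best possible coefficient. In the second part the potential is closed, and we find the optimal form of their lower bounds for Riemannian cylinders and doubly convex plane annuli.

## 1 Introduction

Throughout, $\Omega$ is a compact connected domain with smooth, possibly empty, boundary in a complete Riemannian manifold $(M,g)$ of dimension $n\geq2$. A smooth real $1$-form $A$ on $\Omega$ determines a connection $\nabla^Au=du-iuA$ on complex functions, the *magnetic field* $B=dA$ and the *magnetic Laplacian* $\Delta_A=(\nabla^A)^\star\nabla^A$. Under the Neumann condition $\nabla^A_Nu=0$ we denote its eigenvalues by
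$$0\le\lambda_1(\Omega,A)\le\lambda_2(\Omega,A)\le\cdots .$$

Colbois and Savo [CS1] gave an upper bound for $\lambda_k$ which is quadratic in the $L^2$-norm of $B$. It was extended to Schrödinger operators in their work with El Soufi and Ilias [CEIS]. They suggested in [CS1] that the quadratic dependence is not optimal, at least on surfaces, where Erdős [Er] had bounded $\lambda_1$ by the $L^1$-norm of $B$. We know of no such bound in higher dimension. For closed potentials, [CS1] also contains lower bounds for $\lambda_1$ on cylinders and plane annuli. These were published in [CS2], and the one for annuli was improved in [CS3].

Our main result is an $L^1$ bound for every $n$ and every $k$, uniform over non-collapsed manifolds with Ricci curvature bounded below. We also determine the best coefficient in the quadratic bound and the best form of both lower bounds. Section 1.1 fixes the notation, and the results are stated in Sections 1.2 and 1.3.

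### 1.1 Preliminary facts and notation

The Laplacian $\Delta=d\delta+\delta d$ is non-negative, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\bar f$ is the mean value of a real function $f$ on $\Omega$. Geodesic balls are written $\mathcal B(x,r)$, and $\mathbb D_r$ is the ball of radius $r$ about $0\in\mathbf R^n$. The eigenvalues are the min-max values of
$$R(u)=\int_\Omega|\nabla^Au|^2\Big/\int_\Omega|u|^2 .$$

Write the Hodge decomposition with absolute boundary conditions as $A=d\phi+\delta\Theta+h$, with $h$ harmonic. Let $\mathcal L_{\mathbf Z}$ be the lattice of tangential harmonic forms whose flux $\frac1{2\pi}\oint_c$ along every loop $c$ is an integer. Let $\lambda_{1,1}(\Omega)$ be the first eigenvalue on co-exact $1$-forms, and set
$$\Gamma(\Omega,A)=\frac1{|\Omega|}\Big(\frac{\|B\|_2^2}{\lambda_{1,1}(\Omega)}+d(h,\mathcal L_{\mathbf Z})^2\Big),$$
the distance being taken in $L^2$. By gauge invariance, adding to $A$ an exact form or an element of $\mathcal L_{\mathbf Z}$ leaves the spectrum unchanged.

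### 1.2 Upper bounds

Assume ${\rm Ric}\ge-(n-1)a^2$ on $M$, with $a\ge 0$. The estimate of [CS1] is
$$\lambda_k(\Omega,A)\le c_1\Gamma(\Omega,A)+c_2a^2+c_3\Big(\frac k{|\Omega|}\Big)^{2/n},\tag{1}$$
with constants depending on $n$. For $r,v>0$ define the *thick part*
$$\Omega_{r,v}=\{x\in\Omega:\ \mathcal B(x,r)\subset\Omega,\ \ |\mathcal B(x,r)|\ge vr^n\}.$$

**Theorem 1.** *Suppose that $ar\le1$ and $|\Omega_{r,v}|>0$. Then, for every potential $A$ and every $k\ge1$,*
$$\lambda_k(\Omega,A)\le C(n,v)\left(\frac{\|B\|_1}{|\Omega_{r,v}|}+\frac1{r^2}+\Big(\frac k{|\Omega_{r,v}|}\Big)^{2/n}\right).$$
*The same bound holds for the Dirichlet eigenvalues, and for any Hermitian line bundle with a unitary connection of curvature $-iB$.*

**Corollary 2.** *If $M$ is closed, with diameter at most $D$ and volume at least $vD^n$, then*
$$\lambda_k(M,A)\le C(n,aD,v)\left(\frac1{|M|}\int_M|B|+\Big(\frac k{|M|}\Big)^{2/n}\right).$$

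With no information on the thick part we have the following.

**Theorem 3.** *There are constants $c_2,c_3$ depending only on $n$ such that, for all $\Omega$, $A$ and $k$,*
$$\lambda_k(\Omega,A)\le \Gamma(\Omega,A)+c_2a^2+c_3\Big(\frac k{|\Omega|}\Big)^{2/n}.$$

Some comments are in order.

1. Theorem 1 applies to every domain: if $v<|\mathbb D_1|$, then $|\Omega_{r,v}|\to|\Omega|$ as $r\to0$. It involves neither $\lambda_{1,1}(\Omega)$ nor $h$.

2. For the potentials $tA$, the bound of Theorem 1 grows like $t$, while (1) grows like $t^2$. It also stays bounded when a fixed flux concentrates near a submanifold of codimension two, in which case $\|B\|_2\to\infty$.

3. The three-dimensional examples of Section 2.3 show that the linear growth is optimal and that the term $r^{-2}$ is necessary. They also show that the coefficient of $\Gamma$ in Theorem 3 cannot be lowered.

4. In [CEIS] the coefficient $1$ appears for closed manifolds, with a Weyl term depending on the conformal class. Under a Ricci bound, that paper keeps the constant $c_1$.

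5. The constant $C(n,v)$ comes from a compactness argument and is not explicit.

The proof of (1) estimates the integral of $|A|^2$, which $\|B\|_1$ does not control. For Theorem 1 we first construct, in $\mathbf R^n$, a test function which is small where the Newtonian potential of $B$ is large. We carry it to $M$ through the harmonic charts of Cheeger, Jiang and Naber [CJN]. These charts need not be uniformly bi-Lipschitz. However, the $L^1$-norm of a $2$-form is controlled under Lipschitz changes of variables, and multiplying the test function by the Jacobian compensates for the degeneration of the chart.

### 1.3 Lower bounds

Now let $\Omega$ be a Riemannian cylinder, that is, a surface diffeomorphic to $[0,1]\times\mathbf S^1$. Let $A$ be closed, with flux $\Phi^A$ along a boundary circle, and put $\gamma=d(\Phi^A,\mathbf Z)\in[0,\frac12]$.

As in [CS1], $\Omega$ is *$K$-foliated* by a smooth function $\psi$ if $\psi$ is constant on each boundary circle, has no critical points, and $\sup|\nabla\psi|/\inf|\nabla\psi|=K$. Define
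$$\Lambda(K,\gamma)=4\arcsin^2\Big(\frac{2\sqrt K}{1+K}\,\sin\pi\gamma\Big).$$

**Theorem 4.** *a) If $\Omega$ is $K$-foliated by $\psi$ and $L$ is the maximal length of a level curve, then*
$$\lambda_1(\Omega,A)\ge\frac{\Lambda(K,\gamma)}{L^2}.$$
*b) For all $K\geq 1$, $L>0$ and $\gamma$, the right-hand side is the infimum of $\lambda_1$ over the cylinders and potentials with these data.*

The bound of [CS1, CS2] has $4\pi^2\gamma^2/K$ in place of $\Lambda$. We will see that
$$\Lambda(K,\gamma)\ge\frac{4\pi^2\gamma^2}{K},\quad\text{strictly if $K>1$ and $\gamma>0$.}\tag{2}$$

Next let $\Omega=\overline F\setminus G$, where $F,G\subset\mathbf R^2$ are smooth, bounded, open convex sets with $\overline G\subset F$. Let $\beta_-$ and $\beta_+$ be the minimum and the maximum of $d(\cdot,G)$ on $\partial F$, and let $L=|\partial F|$.

**Theorem 5.** *For every closed potential on $\Omega$,*
$$\lambda_1(\Omega,A)\ \ge\ \frac{\Lambda(\beta_+/\beta_-,\gamma)}{L^2}\ \ge\ \frac{4\pi^2}{L^2}\,\frac{\beta_-}{\beta_+}\,\gamma^2 .$$
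*The first inequality is optimal for every value of $\beta_+/\beta_-$ and of $\gamma$.*

In [CS1, CS2] the ratio $\beta_-/\beta_+$ is squared. The first power was obtained in [CS3], but with $\frac{\pi^2}8|F|^2/{\rm diam}(F)^4$ in place of $4\pi^2$, or with $\pi^2$ when $\beta_-$ is smaller than the normal injectivity radius of $\partial F$.

## 2 Upper bounds

### 2.1 Proof of Theorem 1

In this section $c$ and $C$ denote positive constants depending only on $n$. Replacing $g$ by $s^{-2}g$ multiplies $\int|B|$ by $s^{2-n}$ and Rayleigh quotients by $s^2$.

#### First step: a test function in Euclidean space

The truncation used in (4) below is a standard device for equations with $L^1$ data; see [BG].

**Lemma 6.** *Let $A$ be a smooth real $1$-form on $\mathbb D_3$ with $m=\int_{\mathbb D_3}|B|\le1$. There is a smooth function $f:\mathbb D_1\to\mathbf C$ with $|f|\le1$ and*
$$\int_{\mathbb D_1}|\nabla^Af|^2+\int_{\mathbb D_1}(1-|f|)\le Cm .$$

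*Proof.* Fix $\zeta\in C_c^\infty(\mathbb D_3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\mathbb D_2$. Let $E$ be the fundamental solution of $\Delta$ on $\mathbf R^n$, and define the smooth $2$-form $\Psi=E*(\zeta B)$ componentwise. Then $\Delta\Psi=\zeta B$. As $E$ and $\nabla E$ are locally integrable,
$$\int_{\mathbb D_3}\big(|\Psi|+|\nabla\Psi|\big)\le Cm.\tag{3}$$

Since $dB=0$, we have $d\Psi=E*(d\zeta\wedge B)$. The support of $d\zeta$ is at distance at least $1$ from $\mathbb D_1$, so $|\delta d\Psi|\le Cm$ on $\mathbb D_1$. On this ball $d(A-\delta\Psi)=\delta d\Psi$. The radial homotopy formula gives a primitive $\alpha$ of this closed form with $|\alpha|\le Cm$. Hence, for some real function $\phi$,
$$A=\delta\Psi+\alpha+d\phi\quad\text{on }\mathbb D_1 .$$

For each component $\Psi_I$, multiply $\Delta\Psi_I=\zeta B_I$ by $\zeta\tanh\Psi_I$ and integrate by parts. By (3),
$$\int\zeta\,\frac{|\nabla\Psi_I|^2}{\cosh^2\Psi_I}\le\int_{\mathbb D_3}|B_I|+\int|\nabla\zeta||\nabla\Psi_I|\le Cm.\tag{4}$$

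Put $P=\prod_I(\cosh\Psi_I)^{-1}$ and $f=e^{i\phi}P$. Then
$$|\nabla^Af|^2=|\nabla P|^2+P^2|\delta\Psi+\alpha|^2\le C\sum_I\frac{|\nabla\Psi_I|^2}{\cosh^2\Psi_I}+Cm^2,$$
and $0\le 1-P\le\sum_I|\Psi_I|$. The assertion follows from (3) and (4). ∎

#### Second step: harmonic charts

Call a map $H:\mathcal B(p,1)\to\mathbf R^n$ a *good chart* if it is harmonic, is a diffeomorphism onto its image, and satisfies $H(p)=0$ and
$$\tfrac12\,d(y,z)^{3/2}\le|H(y)-H(z)|\le2\,d(y,z)\quad\text{for all }y,z\in\mathcal B(p,1).\tag{5}$$
We use two known facts about complete $n$-manifolds.

**F1** (Gromov; Cheeger and Colding [CC2]). *A sequence $(M_j,x_j)$ with ${\rm Ric}\ge-(n-1)$ and $|\mathcal B(x_j,1)|\ge v>0$ has a subsequence converging in the pointed Gromov–Hausdorff sense. In the limit space, the points at which every tangent cone is $\mathbf R^n$ are dense.*

**F2** (Cheeger, Jiang and Naber [CJN, Theorem 7.10], applied to the harmonic splitting maps of [CC1]). *There is $\epsilon_n>0$ such that, if ${\rm Ric}\ge-(n-1)\epsilon_n$ and $d_{GH}(\mathcal B(p,4),\mathbb D_4)\le\epsilon_n$, then $\mathcal B(p,1)$ has a good chart.*

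**Lemma 7.** *There is $\theta=\theta(n,v)>0$ with the following property. If ${\rm Ric}\ge-(n-1)$ and $|\mathcal B(x,1)|\ge v$, then some ball $\mathcal B(p,s)\subset\mathcal B(x,1)$ with $\theta\le s\le1$ has a good chart for the metric $s^{-2}g$.*

*Proof.* Otherwise take counterexamples $(M_j,x_j)$ for $\theta=1/j$, converging to $(X,x)$. By F1 there are $p\in X$ with $d(p,x)<\frac12$ and $0<s<\min(\frac12,\sqrt{\epsilon_n})$ such that
$$d_{GH}(\mathcal B(p,4s),\mathbb D_{4s})<\epsilon_ns/2 .$$
Let $p_j\in M_j$ converge to $p$. For large $j$ we have $\mathcal B(p_j,s)\subset\mathcal B(x_j,1)$ and $s\ge1/j$, and F2 applies at $p_j$ to the metric $s^{-2}g_j$. This is a contradiction. ∎

#### Third step: a test function on a non-collapsed ball

**Proposition 8.** *There are $\eta,C_0>0$, depending only on $n$ and $v$, such that, if*
$${\rm Ric}\ge-(n-1),\qquad|\mathcal B(x,1)|\ge v,\qquad\int_{\mathcal B(x,1)}|B|\le\eta,$$
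*then $R(u)\le C_0$ for some non-zero $u\in C_c^\infty(\mathcal B(x,1),\mathbf C)$.*

*Proof.* Apply Lemma 7 and work in the metric $s^{-2}g$. We have a good chart $H$ on $\mathcal B(p,1)$, the bound ${\rm Ric}\ge-(n-1)$, and $\int_{\mathcal B(p,1)}|B|\le\theta^{2-n}\eta$. It suffices to find $u$ with compact support in $U=\mathcal B(p,\frac12)$ and $R(u)\le C$, for then $C_0=C\theta^{-2}$ will do.

By (5), $|H|\ge2^{-5/2}>\frac16$ on $\partial U$. Since $H$ is open and $\overline U$ is compact, $H(U)\supset\mathbb D_{1/6}$. On $\mathbb D_{1/6}$ put $\tilde A=(H^{-1})^*A$ and $\tilde B=d\tilde A$.

Let $\sigma_1,\dots,\sigma_n\in(0,2]$ be the singular values of $dH$. The Jacobian
$$J=\sigma_1\cdots\sigma_n=|dH^1\wedge\dots\wedge dH^n|$$
is a smooth positive function. In orthonormal bases which diagonalize $dH$ one has $\tilde B_{ij}=B_{ij}/(\sigma_i\sigma_j)$ for $i<j$. Both factors of the denominator occur in $J$, so $J\cdot(|\tilde B|\circ H)\le2^{n-2}|B|$. Changing variables,
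$$\int_{\mathbb D_{1/6}}|\tilde B|\le2^{n-2}\theta^{2-n}\eta .$$

Choose $\eta$ small and apply Lemma 6 after a dilation by the factor $18$. We get a function on $\mathbb D_{1/18}$ with modulus at most $1$ and energy at most $1$, whose modulus has mean value at least $\frac12$ on $\mathbb D_{1/36}$. Multiplying it by a fixed cut-off function, we obtain $f\in C_c^\infty(\mathbb D_{1/18},\mathbf C)$ with
$$|f|\le1,\qquad\int|\nabla^{\tilde A}f|^2\le C,\qquad\int|f|\ge c .$$
Our test function is
$$u=J\cdot(f\circ H).$$
It has compact support in $U$, and $\int|u|=\int|f|\ge c$. Bishop's inequality gives $|\mathcal B(p,1)|\le C$, so $\int|u|^2\ge c$ by the Cauchy–Schwarz inequality.

As $\nabla^A(f\circ H)=H^*(\nabla^{\tilde A}f)$ and $J^2\le2^nJ$, another change of variables gives
$$\int|\nabla^Au|^2\le2\int_U|\nabla J|^2+2^{n+3}\int|\nabla^{\tilde A}f|^2 .$$
Moreover $|\nabla J|\le C\sum_j|\nabla^2H^j|$, because $|dH^j|\le2$. It remains to bound these Hessians in $L^2(U)$.

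Bochner's formula for the harmonic function $H^j$ yields
$$|\nabla^2H^j|^2\le-\tfrac12\Delta|\nabla H^j|^2+(n-1)|\nabla H^j|^2 .$$
Take a Lipschitz function $0\le\chi\le1$ with compact support in $\mathcal B(p,1)$, with $\chi=1$ on $U$ and $|\nabla\chi|\le4$. Multiply by $\chi^2$, integrate by parts and absorb the mixed term:
$$\int\chi^2|\nabla^2H^j|^2\le\int\big(4|\nabla\chi|^2+2(n-1)\chi^2\big)|\nabla H^j|^2\le C .$$
Thus $R(u)\le C$. ∎

The construction takes place in the contractible set $H^{-1}(\mathbb D_{1/6})$, over which every line bundle is trivial. The proposition therefore holds for any Hermitian line bundle.

#### End of the proof

Write $T=\Omega_{r,v}$ and let $0<s\le r$. Since $ar\le1$, the Bishop–Gromov inequality gives $v'=v'(n,v)>0$ and $C_1=C_1(n)$ such that
$$|\mathcal B(x,s)|\ge v's^n,\qquad|\mathcal B(x,2s)|\le C_1s^n\qquad\text{for all }x\in T .$$
Let $x_1,\dots,x_N$ be a maximal subset of $T$ with mutual distances at least $2s$. The balls $\mathcal B(x_j,2s)$ cover $T$, so $N\ge|T|/(C_1s^n)$. The balls $\mathcal B(x_j,s)$ are disjoint and lie in $\Omega$. Hence at least $N/2$ of them satisfy
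$$\int_{\mathcal B(x_j,s)}|B|\le\frac{2\|B\|_1}N\le\frac{2C_1s^n\|B\|_1}{|T|}.$$

Let $\eta,C_0$ be the constants of Proposition 8 for $(n,v')$, and choose $s$ by
$$\frac1{s^2}=\frac{2C_1\|B\|_1}{\eta|T|}+\frac1{r^2}+\Big(\frac{2C_1k}{|T|}\Big)^{2/n}.$$
Then $s\le r$ and $N\ge2k$, and at least $k$ of the balls satisfy $s^{2-n}\int|B|\le\eta$. Proposition 8, applied to $s^{-2}g$, gives $k$ test functions with Rayleigh quotients at most $C_0s^{-2}$. Their supports are disjoint and lie in the interior of $\Omega$. Therefore $\lambda_k\le C_0s^{-2}$ for either boundary condition. ∎

*Proof of Corollary 2.* Take $r=D/(1+aD)$. By the Bishop–Gromov inequality, $M_{r,v''}=M$ for some $v''=v''(n,aD,v)>0$, and $|M|\le C(n,aD)r^n$. The last inequality allows us to absorb $r^{-2}$ into the Weyl term. ∎

### 2.2 Proof of Theorem 3

For a smooth density $\rho>0$ on $\Omega$, let $0=\mu_1(\rho)\le\mu_2(\rho)\le\cdots$ be the Neumann eigenvalues of $\Delta f=\mu\rho f$. Put $\mu_k^*=\sup\{\mu_k(\rho):\bar\rho=1\}$. Colbois and El Soufi [CE, Section 4] proved that, for any domain $\Omega$ of a complete manifold with ${\rm Ric}\ge-(n-1)a^2$,
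$$\mu_k^*\le C(n)\Big(a^2+\big(k/|\Omega|\big)^{2/n}\Big).\tag{6}$$

The next statement reduces potentials of variable sign to positive ones. For closed manifolds this reduction is due to Grigor'yan, Nadirashvili and Sire [GNS]. We give a different proof, which allows a boundary and uses an equation of Kazdan–Warner type.

**Proposition 9.** *For every smooth real function $V$, the Neumann eigenvalues of $\Delta+V$ satisfy $\lambda_k(\Delta+V)\le\bar V+\mu_k^*$.*

*Proof.* Fix $t>\bar V+\mu_k^*$. Put $W=t-V$, $m=\max W$ and $\kappa=\mu_k^*/\bar W<1$. For $\epsilon>0$ consider the Neumann problem
$$\epsilon\Delta\xi+e^\xi=W .$$
The constant $\log m$ is a supersolution. Let $\xi_0$ solve $\epsilon\Delta\xi_0=W-\bar W$ with Neumann conditions, the additive constant being chosen so that $\xi_0\le\log\bar W\le\log m$. Then $\xi_0$ is a subsolution, and monotone iteration gives a smooth solution $\xi\le\log m$.

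Set $\rho=e^\xi$ and $\sigma=\log m-\xi\ge0$. Then
$$W=\rho-\epsilon\Delta\sigma,\qquad\bar\rho=\bar W,\qquad\rho\le m,\qquad\rho\sigma^2=m\sigma^2e^{-\sigma}\le m .$$
In particular $\mu_k(\rho)\le\kappa$. Let $f$ lie in the real span of the first $k$ eigenfunctions for the density $\rho$, with $\int\rho f^2=1$. Expanding in eigenfunctions gives
$$\int|\nabla f|^2\le\kappa,\qquad\int\rho^{-1}(\Delta f)^2\le1 .$$
The Poincaré inequality bounds $\|f-\bar f\|_2$. The triangle inequality in $L^2(\rho)$ gives
$$|\bar f|\,(\bar W|\Omega|)^{1/2}\le1+\sqrt m\,\|f-\bar f\|_2 .$$
Hence $\|f\|_2\le C'$, with $C'$ independent of $\epsilon$ and $f$.

Both $\sigma$ and $f$ satisfy the Neumann condition. By Green's formula and the Cauchy–Schwarz inequality,
$$\int Wf^2=1+2\epsilon\int\sigma|\nabla f|^2-2\epsilon\int\sigma f\Delta f\ \ge\ 1-2\epsilon\Big(\int\rho\sigma^2f^2\Big)^{1/2}\ge1-2\epsilon\sqrt m\,C'.$$
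For small $\epsilon$ this exceeds $\kappa$. The form $\int(|\nabla f|^2-Wf^2)$ is then negative definite on a $k$-dimensional space, which means that $\lambda_k(\Delta+V)<t$. ∎

We can now prove the theorem. By gauge invariance we may assume $A=\delta\Theta+h-\omega$, where $\omega\in\mathcal L_{\mathbf Z}$ is nearest to $h$. As in [CS1], orthogonality and the definition of $\lambda_{1,1}$ give $\|A\|_2^2\le|\Omega|\,\Gamma(\Omega,A)$.

Orthogonality to the first $k-1$ eigenfunctions of $\Delta_A$ amounts to $2k-2$ real linear conditions. So it is satisfied by some $f\ne0$ in the real span of the first $2k-1$ real eigenfunctions of $\Delta+|A|^2$. For real $f$ one has $|\nabla^Af|^2=|\nabla f|^2+|A|^2f^2$. Therefore
$$\lambda_k(\Omega,A)\le\lambda_{2k-1}(\Delta+|A|^2)\le\Gamma(\Omega,A)+\mu^*_{2k-1},$$
and (6) finishes the proof. ∎

The first comparison is stated in [CEIS] with equal indices, but a shift is needed. On the unit circle with $A=\alpha\,dt$ and $0<\alpha<\frac12$, the third eigenvalues of $\Delta_A$ and $\Delta+|A|^2$ are $(1+\alpha)^2$ and $1+\alpha^2$.

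### 2.3 The sharpness

Let $M_N$ be the quotient of the unit sphere $\mathbf S^3\subset\mathbf C^2$ by the $N$-th roots of unity. It has positive Ricci curvature, diameter at most $\pi$ and volume $2\pi^2/N$. Let $X$ be the unit Hopf field and $\tau$ its dual form. Then $|d\tau|=2$, and $\tau$ is a first co-exact eigenform, with $\lambda_{1,1}=4$. For $A=t\tau$, $t>0$, we get
$$\frac{\|B\|_1}{|M_N|}=2t,\qquad\Gamma(M_N,A)=t^2,\qquad\Delta_A=\Delta+2itX+t^2 .$$

The spherical harmonics of degree $l$ split into the spaces where $Xu=ipu$, with $p=-l,-l+2,\dots,l$. Such a function descends to $M_N$ exactly when $N$ divides $p$, and its eigenvalue is $l(l+2)-2tp+t^2$. Hence
$$\lambda_1(M_N,t\tau)=\min_{p\in N\mathbf Z}\big(2|p|+(p-t)^2\big).$$

For $N=1$ this is at least $2t-1$, so the linear growth in Theorem 1 is attained.

For $t=N/2$ we find $\lambda_1=\Gamma=N^2/4$. On the other hand, $\|B\|_1/|M_N|=N$ and the Weyl term is of order $N^{2/3}$. Letting $N\to\infty$, we see that (1) fails for every $c_1<1$, whatever $c_2$ and $c_3$ are, and that Corollary 2 fails without the volume bound. Theorem 1 applies with $r=1/N$ and a fixed $v$, and its term $r^{-2}$ gives the correct order.

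## 3 Lower bounds for cylinders

For a measurable $L$-periodic weight $w$, bounded between two positive constants, set
$$\nu(w)=\min\left\{\frac{\int_0^Lw|u'|^2\,ds}{\int_0^Lw|u|^2\,ds}:\ 0\neq u\in H^1_{\rm loc}(\mathbf R,\mathbf C),\ \ u(s+L)=e^{2\pi i\gamma}u(s)\right\}.$$
By a change of gauge and, if necessary, complex conjugation, $\nu(w)$ is also the minimum of $\int w|\nabla^Au|^2/\int w|u|^2$ on a circle of length $L$, for any $A$ with $d(\Phi^A,\mathbf Z)=\gamma$. The following fact and inequality (2) are proved in the Appendix.

**Proposition 10.** *If $\sup w/\inf w\le K$, then $\nu(w)\ge\Lambda(K,\gamma)/L^2$. This value is the infimum of $\nu(w)$ over the smooth weights with minimum $1$ and maximum $K$.*

### 3.1 Proof of Theorem 4

We slice along the level curves as in [CS1], but keep the coarea factor as a weight. Let $u$ be a first eigenfunction. On each level curve $\Sigma_r=\{\psi=r\}$ apply Proposition 10 with $w=1/|\nabla\psi|$. The flux along $\Sigma_r$ is $\Phi^A$, its length is at most $L$, and the tangential part of $\nabla^Au$ has norm at most $|\nabla^Au|$. Thus
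$$\int_{\Sigma_r}\frac{|\nabla^Au|^2}{|\nabla\psi|}\ge\frac{\Lambda(K,\gamma)}{L^2}\int_{\Sigma_r}\frac{|u|^2}{|\nabla\psi|}.$$
Integration in $r$ and the coarea formula prove a).

For b), let $w$ be a smooth weight with minimum $1$ and maximum $K$. Give $[0,1]\times(\mathbf R/L\mathbf Z)$ the metric $w(s)^2dr^2+ds^2$ and the potential $A=\frac{2\pi\gamma}Lds$. It is $K$-foliated by $\psi=r$, and all the level curves have length $L$. Test functions depending only on $s$ give $\lambda_1\le\nu(w)$. We conclude by the second part of Proposition 10. ∎

### 3.2 Proof of Theorem 5: plane annuli

We foliate $\Omega$ by the boundaries of the Minkowski combinations $(1-t)G+tF$. Let $p_0(\vartheta)$ and $p_1(\vartheta)$ be the support functions of $G$ and $F$ in the direction $e=(\cos\vartheta,\sin\vartheta)$, and put $p_t=(1-t)p_0+tp_1$. The set $F$ contains the open $\beta_-$-neighborhood of $G$ and, by convexity, lies in its closed $\beta_+$-neighborhood. Hence
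$$\beta_-\le p_1-p_0\le\beta_+ .$$

Suppose first that both boundary curves have positive curvature, so that $p_t+p_t''>0$. The map $Y(t,\vartheta)=p_te+p_t'e'$ parametrizes the boundaries of the strictly nested convex sets $(1-t)G+tF$, and
$$\partial_\vartheta Y=(p_t+p_t'')\,e',\qquad\langle\partial_tY,e\rangle=p_1-p_0>0 .$$
So $Y$ is a diffeomorphism from $[0,1]\times\mathbf S^1$ onto $\Omega$, and the function $\psi=t$ satisfies $|\nabla\psi|=1/(p_1-p_0)$. Its constant $K$ is at most $\beta_+/\beta_-$. Its level curves have length $\int_0^{2\pi}p_t\le\int_0^{2\pi}p_1=L$. As $\Lambda$ is non-increasing in $K$, Theorem 4 gives the first inequality.

In general, approximate $G$ from outside and $F$ from inside, in the Hausdorff distance, by smooth convex sets with positive curvature. Apply the result to the restrictions of a first eigenfunction of $\Omega$ to the resulting annuli. The integrals, $\beta_\pm$ and $L$ all converge, so the inequality passes to the limit. The second inequality follows from (2).

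For optimality, let $w$ be a smooth $2\pi$-periodic weight with minimum $1$ and maximum $K$. In polar coordinates put
$$\Omega_\epsilon=\{1\le\varrho\le1+\epsilon w(\vartheta)\},\qquad A=\gamma\,d\vartheta .$$
For small $\epsilon$ the outer curve is convex. We have $\beta_+/\beta_-=K$, and $L\to2\pi$ as $\epsilon\to0$. For $u=u(\vartheta)$,
$$R(u)=\frac{\int\log(1+\epsilon w)\,|u'-i\gamma u|^2\,d\vartheta}{\int(\epsilon w+\frac12\epsilon^2w^2)\,|u|^2\,d\vartheta}.$$
Thus $\limsup_{\epsilon\to0}\lambda_1(\Omega_\epsilon,A)\le\nu(w)$, and Proposition 10 concludes the proof. ∎

## 4 Appendix: the weighted circle

We prove Proposition 10. For $\gamma=\frac12$ the inequality also follows from the sharp Wirtinger inequality of Piccinini and Spagnolo [PS] on the double cover. For general flux we combine two classical tools: the rearrangement of the density of a string, and the Kronig–Penney computation.

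We may assume $\gamma>0$, so that $\nu(w)>0$, and normalize $1\le w\le K$.

**Step 1: two values.** Let $u$ be a minimizer for $w$. Put $w_0=1$ where $|u'|^2\ge\nu(w)|u|^2$, and $w_0=K$ elsewhere. Then
$$\int_0^L w_0\big(|u'|^2-\nu(w)|u|^2\big)\le\int_0^L w\big(|u'|^2-\nu(w)|u|^2\big)=0,$$
so $\nu(w_0)\le\nu(w)$. We may thus suppose that $w$ equals $1$ and $K$ on sets of measures $\ell_1$ and $\ell_2$, with $\ell_1+\ell_2=L$.

**Step 2: two arcs.** In the variable $x$ with $dx=ds/w$, the quotient becomes $\int|u_x|^2dx/\int w^2|u|^2dx$, on a circle of length $\ell_1+\ell_2/K$.

Admissible functions without zeros are dense, since a generic section of a complex line bundle over a circle does not vanish. Write such a function as $u=\rho e^{i\varphi}$. Then $\rho>0$ is periodic and $\int\varphi_x\,dx\in2\pi(\gamma+\mathbf Z)$. By the Cauchy–Schwarz inequality,
$$\int\rho^2\varphi_x^2\,dx\ge4\pi^2\gamma^2\Big(\int\rho^{-2}dx\Big)^{-1},$$
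with equality when $\varphi_x$ is the multiple of $\rho^{-2}$ with integral $2\pi\gamma$. Therefore
$$\nu(w)=\inf_{\rho>0}\frac{\int\rho_x^2\,dx+4\pi^2\gamma^2\big(\int\rho^{-2}dx\big)^{-1}}{\int w^2\rho^2\,dx}.$$

Replace $\rho$ and $w$ by their symmetric decreasing rearrangements on the $x$-circle. The numerator does not increase, by the Pólya–Szegő inequality and equimeasurability. The denominator does not decrease, by the Hardy–Littlewood inequality. Returning to the variable $s$, we may suppose that $w$ equals $1$ and $K$ on two arcs of lengths $\ell_1$ and $\ell_2$.

**Step 3: computation.** Let $(wu')'+q^2wu=0$, with $q>0$. Across an arc of length $\ell$ on which $w$ is constant, the continuous vector $(u,wu'/q)$ is multiplied by
$$\begin{pmatrix}\cos q\ell&w^{-1}\sin q\ell\\-w\sin q\ell&\cos q\ell\end{pmatrix}.$$
The number $q^2$ is an eigenvalue of our problem exactly when the product of the two matrices has the eigenvalue $e^{2\pi i\gamma}$. As the determinant is $1$, this means that the trace is $2\cos2\pi\gamma$, that is,
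$$\sin^2\pi\gamma=\sin^2\frac{qL}2+\frac{(K-1)^2}{4K}\sin q\ell_1\,\sin q\ell_2 .$$
Now $\sin q\ell_1\sin q\ell_2=\sin^2\frac{qL}2-\sin^2\frac{q(\ell_1-\ell_2)}2$. Consequently
$$\sin^2\pi\gamma\le\frac{(K+1)^2}{4K}\sin^2\frac{qL}2,$$
which forces $q^2\ge\Lambda(K,\gamma)/L^2$. When $\ell_1=\ell_2$, this value solves the equation. So the corresponding step weight $w_*$ has $\nu(w_*)=\Lambda(K,\gamma)/L^2$.

Let $u_*$ be a minimizer for $w_*$. Mollifying $w_*$ at small scales gives smooth weights $w_j$ with minimum $1$ and maximum $K$. Testing with $u_*$ shows that $\limsup\nu(w_j)\le\nu(w_*)$. This proves the proposition. ∎

Finally, the case $K=1$ gives
$$\int w_*|u_*'|^2\ge\int|u_*'|^2\ge\frac{4\pi^2\gamma^2}{L^2}\int|u_*|^2\ge\frac{4\pi^2\gamma^2}{KL^2}\int w_*|u_*|^2 .$$
If $K>1$ the last inequality is strict, because $u_*$ cannot vanish identically on the arc where $w_*=1$. This proves (2).
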